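\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\dt}{\bullet}

\begin{document}
\title[Negative $K$-groups of log terminal varieties]{A vanishing theorem for negative $K$-groups of log terminal varieties}
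\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

A smooth variety has no negative $K$-groups. For an arbitrary complex
variety $X$ of dimension $n$, a theorem of Corti\~nas, Haesemeyer,
Schlichting and Weibel \cite{chsw} says that $K_{-i}(X)=0$ when $i>n$.
Burke, Popa and Shen \cite{bps} have conjectured that, up to torsion,
the higher rational singularities interpolate between these extremes.
If $X$ has $m$-rational singularities and $n\ge 2m+2$, they predict that
$$K_{-i}(X)_\Q=0\qquad\text{for } i\ge n-2m-1,$$
and that the next group is $\Gr^W_{2m+2}H^n(X)$ as long as its degree is
still negative. They prove the vanishing when $m=0$ and $X$ is
projective. When the singularities are isolated and of klt type, they
also prove the formula for $m=0$, and the vanishing for $m=1$ in the range
$i\ge n-2$, which is one short of the prediction.

Our main result (theorem~\ref{thm:main}) is that the vanishing conjecture
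for $m=1$ holds for every quasiprojective variety of klt type. Rational
Gorenstein singularities are klt. So for instance, if $X$ is a
quasiprojective local complete intersection of dimension $n\ge 4$ with
$1$-rational singularities, then
$$K_{-n}(X),\quad K_{-n+1}(X),\quad K_{-n+2}(X),\quad K_{-n+3}(X)$$
are torsion. We also obtain the formula for $m=0$ without assuming that the
singularities are isolated. Together these settle the whole conjecture for
quasiprojective varieties of klt type up to dimension four. In dimension
three the klt hypothesis can be removed, by using the proof of Bloch's
conjecture in the recent preprint \cite{oai}. Nothing else in the paper
depends on that preprint.

The groups in question break up into motivic cohomology groups
$H^k_M(X,\Q(j))$ with $k>2j$. In weights $j\le 1$ these are determined by
Hodge theory, essentially because of the Lefschetz $(1,1)$ theorem. The
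difficulty begins in weight two, where cycles of codimension two appear.
Here the general results of \cite{bps} reach only the top degree $k=n+2$.
We show that when $X$ is of klt type, its motive differs from that of its
smooth locus by a Tate twist of an effective motive. Removing the twist
turns weight two into weight one. It follows that $H^k_M(X,\Q(2))$ can be
read off from the mixed Hodge structures of $X$ for all $k\ge 6$
(theorem~\ref{thm:weight2}). The twist is produced by the minimal model
program, which connects $X$ to a resolution by steps that are simple enough
to allow an induction on dimension. The same steps dispose of the one
group of weight three that we need. Finally, a bound on the Hodge types of
local cohomology converts the hypothesis on the singularities into
vanishing.

We do not prove the conjecture in general. For varieties of klt type, the
first case that we leave open is the formula for $m=1$ and $n=5$. As we
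explain in example~\ref{ex:nodes}, it involves the comparison of
numerical and homological equivalence for surfaces in a fivefold.

Varieties are irreducible and quasiprojective over $\C$. We say that $X$ is
of klt type if it is normal and $(X,\Delta)$ is Kawamata log terminal for
some effective $\Q$-divisor $\Delta$. Allowing $\R$-divisors gives the same
class. Singular cohomology and Chow groups have rational coefficients, and
mixed Hodge structures are rational and graded polarizable. The singular
locus of $X$ is denoted by $\Sigma$.

\section{Motivic cohomology in weight one}

Let $DM$ be Voevodsky's category of effective geometric motives over $\C$
with rational coefficients. Every separated scheme $X$ of finite type has a
motive $M(X)\in DM$. For $N\in DM$ we put
$$H^k_M(N,\Q(j))=\Hom(N,\Q(j)[k]).$$
When $N=M(X)$, this is the motivic cohomology $H^k_M(X,\Q(j))$ of $X$
computed in the cdh topology. We will use the following facts
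\cite{mvw, voevodsky}.
\begin{enumerate}
\item[(M1)] The motives of smooth projective varieties generate $DM$ as a
thick subcategory. The functor $N\mapsto N(1)$ is fully faithful, so its
essential image $DM(1)$ is thick.
\item[(M2)] If $X$ is smooth, then $H^k_M(X,\Q(j))=CH^j(X,2j-k)$, which is
zero for $k>2j$. If $V\subset X$ is smooth and closed of codimension $c$,
the cone of $M(X-V)\to M(X)$ is $M(V)(c)[2c]$.
\item[(M3)] If $g:W\to Z$ is proper and an isomorphism over the complement
of a closed set $T$, then $M(W)\to M(Z)$ and $M(g^{-1}T)\to M(T)$ have the
same cone.
\item[(M4)] For any $X$, $H^k_M(X,\Q(j))=0$ when $k>\dim X+j$.
\end{enumerate}
The object that we mostly work with is
$$M_\Sigma(X)=\cone[M(X-\Sigma)\to M(X)].$$

There is a contravariant tensor triangulated functor $R$ from $DM$ to the
bounded derived category of mixed Hodge structures. We use the version in
\cite{tubach}, which is compatible with mixed Hodge modules. Write $H^k(N)$
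for the cohomology of $R(N)$. For $M(X)$ and $M_\Sigma(X)$ this gives
$H^k(X)$ and $H^k_\Sigma(X)$ with their usual mixed Hodge structures
\cite{saito3}. Absolute Hodge cohomology is defined by
$$H^k_\cH(N,\Q(j))=\Hom(\Q(-j),R(N)[k]).$$
Since the higher $\Ext$ groups vanish \cite{beilinson}, there is an exact
sequence
\begin{multline}\label{eq:abs}
0\to \Ext^1(\Q(-j),H^{k-1}(N))\to H^k_\cH(N,\Q(j))\\
\to \Hom(\Q(-j),H^k(N))\to 0.
\end{multline}
Polarizable pure Hodge structures are semisimple, so the group on the left
is zero when $W_{2j-1}H^{k-1}(N)=0$. In particular,
\begin{equation}\label{eq:absvan}
W_{2j-1}H^{k-1}(N)=W_{2j}H^k(N)=0\ \Longrightarrow\ H^k_\cH(N,\Q(j))=0.
\end{equation}
The functor $R$ induces the regulator
$H^k_M(N,\Q(j))\to H^k_\cH(N,\Q(j))$.

The next statement is the form of the Lefschetz $(1,1)$ theorem that we
need, and it is essentially known. Arapura \cite{arapura} proved, with
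integer coefficients, that the Hodge classes in $H^2$ of a singular
projective variety come from $H^2_M$. The general statement is closely
related to Deligne's conjecture on $1$-motives \cite{brs, bk}; see also
\cite{bps}.

\begin{prop}\label{prop:lef}
The regulator is an isomorphism for all $k$ if $N\in DM$ and $j\le 1$, or if
$N\in DM(1)$ and $j\le 2$.
\end{prop}

\begin{proof}
The second case follows from the first by cancelling the twist. The
regulator is a morphism of cohomological functors, so by (M1) we may take
$N=M(Y)$ with $Y$ smooth and projective. Then $H^k(Y)$ is pure of weight
$k$. By (M2) and \eqref{eq:absvan}, both sides vanish for $k>2j$. The only
nonzero groups on either side occur for $(k,j)=(0,0),(1,1),(2,1)$. In the
first two cases the regulator is the identity of $\Q$, and the Kummer
isomorphism $\C^*\otimes\Q\cong \Ext^1(\Q(-1),\Q)$. In the last case it maps
$$0\to Pic^0(Y)_\Q\to Pic(Y)_\Q\to NS(Y)_\Q\to 0$$
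to \eqref{eq:abs}. On the left it is the Abel--Jacobi isomorphism
\cite{carlson}. On the right it is the cycle map, which is bijective by the
classical Lefschetz theorem.
\end{proof}

\section{Elementary contractions}

Let us call a projective birational morphism $g:W\to Z$ of normal varieties
{\em elementary} if there is a prime $\Q$-Cartier divisor $S\subset W$ such
that
\begin{enumerate}
\item $-S$ is $g$-ample,
\item $S$ and $T=g(S)$ are of klt type,
\item the general fibre of $S\to T$ is rationally connected, possibly a point.
\end{enumerate}
By (1), every contracted curve lies in $S$. Since the fibres of $g$ are
connected, it follows that $S=g^{-1}T$ as sets, and that $g$ is an
isomorphism over $Z-T$. So (M3) applies.

Contractions of this kind were used to study klt threefolds in positive
characteristic by Gongyo, Nakamura and Tanaka \cite{gnt} and by Hacon and
Witaszek \cite{hw}. The use of irrational coefficients below, which avoids
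any assumption of $\Q$-factoriality, is due to Koll\'ar \cite{kollar}.

\begin{prop}\label{prop:chain}
If $X$ is of klt type, there is a diagram
$$Y=Z_0\leftarrow W_1\to Z_1\leftarrow\cdots\leftarrow W_r\to Z_r=X$$
of varieties projective and birational over $X$, such that $Y$ is smooth
and every arrow is elementary or an isomorphism.
\end{prop}

\begin{proof}
Fix a klt pair $(X,\Delta)$. We first reduce to the case where $X$ is
projective. Take a normal projective compactification of $X$ and a log
resolution of it. Give the resolution the boundary consisting of the strict
transform of $\Delta$ and the exceptional divisors with coefficient slightly
less than $1$. Its log canonical model over the compactification exists by
\cite[thm 1.2]{bchm}. This is a projective klt pair which contains
$(X,\Delta)$ as an open subset. A diagram for it restricts to a diagram for
$X$.

So assume that $X$ is projective and singular. Choose a log resolution
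$\pi:Y\to X$ by blowing up centres lying over the set where $(X,\Delta)$ is
not log smooth. This set has codimension at least two. Hence if $E=\sum E_a$
is the exceptional divisor, there is a divisor $F=\sum f_aE_a$ such that $-F$
is ample over $X$. Write
$$K_Y+\tilde\Delta+E=\pi^*(K_X+\Delta)+D,\qquad D_\lambda=D-\lambda F,$$
where $\tilde\Delta$ is the strict transform. Every $E_a$ occurs in $D$ with
a positive rational coefficient. After rescaling and perturbing $F$, we can
assume that $D_1$ is ample over $X$, and that the real numbers $f_a$ are
linearly independent over $\Q$. Fix $0<\epsilon<1$ such that $D_\epsilon$ is
effective. We use the same letters for divisors on $Y$ and for their
transforms on other models.

Let $\lambda>0$, and let $S$ be either $0$ or one of the $E_a$. For small
$\eta>0$, the divisor $-\lambda F+\eta(E-S)$ is ample over $X$. So it is
$\R$-linearly equivalent over $X$ to a general effective ample $\R$-divisor
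$G$ with small coefficients. Then
\begin{equation}\label{eq:boundary}
B=\tilde\Delta+E-\eta(E-S)+G\quad\text{satisfies}\quad
K_Y+B\sim_{\R,X}D_\lambda .
\end{equation}
If $S=0$, the pair $(Y,B)$ is klt. Otherwise it is log canonical, and $S$ is
the only divisor over $Y$ with log discrepancy zero.

By \cite[cor 1.4.2]{bchm}, the minimal model program for $D_\epsilon$ over
$X$, with scaling of $-F$, terminates. Therefore $[\epsilon,1]$ can be divided
into finitely many closed intervals $I$ of positive length with the following
property. There is a birational contraction $Y\dashrightarrow Y_I$ over $X$,
with $Y_I$ projective and $\Q$-factorial, which is a weak log canonical model
for every $\lambda\in I$. This means that $D_\lambda$ is nef over $X$ on $Y_I$,
and that the log discrepancies of the pairs \eqref{eq:boundary} do not
decrease. By the base point free theorem \cite[thm 3.9.1]{bchm}, $D_\lambda$ is
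semiample over $X$ on $Y_I$. It defines a morphism $Y_I\to X_\lambda$ to its
ample model, which depends only on $\lambda$. We have $X_1=Y$ and
$X_\epsilon=X$.

Let $\mu$ be an interior point of $I$. A curve $C$ in a fibre of $Y_I\to X$
has $D_\mu\cdot C=0$ if and only if the same equation holds at both end points.
So $W=X_\mu$ is independent of $\mu$, and there is a morphism
$g:W\to Z=X_\lambda$ for each end point $\lambda$. These morphisms make up the
diagram. We have to show that $g$ is elementary when it is not an
isomorphism.

A curve $C$ contracted by $Y_I\to W$ satisfies $F\cdot C=0$. The numbers
$E_a\cdot C$ are rational, so they are all zero. Apply the base point free
theorem over $W$ to a klt boundary for $D_\mu$ plus a small multiple of $E_a$.
It shows that $E_a$ is pulled back from $W$. Thus the $E_a$ are $\Q$-Cartier
on $W$.

Now let $C$ and $C'$ be curves on $W$ contracted by $g$. Then
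$$D\cdot C=\lambda F\cdot C,\qquad (\lambda-\mu)F\cdot C=D_\mu\cdot C>0,$$
and likewise for $C'$. Therefore $D\cdot C\ne0$, and
$(D\cdot C)(F\cdot C')=(D\cdot C')(F\cdot C)$. Using the independence of the
$f_a$ again, we get
$$(D\cdot C)(E_a\cdot C')=(D\cdot C')(E_a\cdot C)$$
for all $a$. So each $E_a$ is numerically equivalent over $Z$ to a multiple
of $D$, and hence to a multiple of $D_\mu$. On $W$ the divisor $D_\mu$ is ample
and exceptional over $X$, so $-D_\mu$ is effective by the negativity lemma.
It follows that some $S=E_a$ has $S\cdot C<0$. Then $-S$ is $g$-ample, which
is (1).

Take the boundary \eqref{eq:boundary} for this $S$ and this $\lambda$. Since
$D_\lambda$ is pulled back from $Z$, the morphisms $Y_I\to W\to Z$ are crepant
for $K+B$. So $(W,B)$ and $(Z,B)$ are log canonical, and their only log
canonical centres are $S$ and $T$ respectively. A minimal log canonical centre
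of a projective log canonical pair is of klt type, by subadjunction
\cite[thm 4.1]{fg}. This gives (2).

For (3) we use two results of Hacon and McKernan \cite[\S 1]{hm}. The fibres of
a projective birational morphism to a variety of klt type are rationally chain
connected, and a rationally chain connected projective variety of klt type is
rationally connected. Taking $S=0$ in \eqref{eq:boundary} shows that $Z$ is of
klt type. A general fibre of $S\to T$ is a fibre of $g$, and it is of klt type
because $S$ is. So it is rationally connected.
\end{proof}

\section{Motivic cohomology in weight two}

We call a morphism in $DM$ a {\em birational equivalence} if its cone lies in
$DM(1)$. Equivalently, it becomes invertible in the Verdier quotient
$DM/DM(1)$, whose idempotent completion is the category of birational motives
of Kahn and Sujatha \cite{ks}. The following lemma is standard in their theory.

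\begin{lemma}\label{lemma:smooth}
A morphism $f:S\to T$ of smooth varieties induces a birational equivalence in
either of the following cases.
\begin{enumerate}
\item $f$ is an open immersion.
\item $f$ is dominant, and its general fibre is irreducible and birational to a
rationally connected projective variety.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), stratify the complement by smooth subvarieties and use (M2).

For (2), we can assume by (1) that $S$ and $T$ are projective. A subvariety of
$S$ which is generically finite over $T$, divided by its degree, gives a
correspondence $z:M(T)\to M(S)$ with $fz=1$. Let $p=1-zf$. For a general point
$x\in S$, the cycle $p_*x$ has degree zero and lies on a rationally connected
fibre. So $p$ acts as zero on $CH_0(S)$. By the argument of Bloch and Srinivas
\cite{bs}, there is a dense open set $U\subset S$ such that $p$ restricts to
zero in
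$$CH^{\dim S}(U\times S)=\Hom(M(U),M(S)).$$
By (1), $M(U)\to M(S)$ is invertible in $DM/DM(1)$. So $p=0$ in this category,
and $z$ is inverse to $f$.
\end{proof}

\begin{prop}\label{prop:twist}
If $X$ is of klt type and $U\subset X$ is a smooth dense open set, then
$M(U)\to M(X)$ is a birational equivalence. In particular,
$M_\Sigma(X)\in DM(1)$.
\end{prop}

\begin{proof}
We use induction on $n=\dim X$, the case $n=0$ being trivial. Let $g:W\to Z$ be
an elementary contraction in dimension $n$. Choose smooth dense open sets
$T'\subset T$ and $S'\subset S$ with $g(S')\subset T'$. The varieties $S$ and
$T$ are of klt type and have dimension less than $n$. So $S'\to S$ and $T'\to T$
induce birational equivalences. The same is true of $S'\to T'$ by
lemma~\ref{lemma:smooth}, and therefore of $S\to T$. By (M3), it is true of $g$.

Thus every arrow in proposition~\ref{prop:chain} induces a birational
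equivalence. By lemma~\ref{lemma:smooth} we are free to shrink $U$, so we can
assume that all of these arrows are isomorphisms over $U$. The morphism
$M(U)\to M(Y)$ is a birational equivalence because $Y$ is smooth. Following the
diagram, we see that $M(U)\to M(X)$ is one as well.
\end{proof}

In weight zero, the proposition is a rational counterpart of the theorem of
de Fernex, Koll\'ar and Xu \cite{dfkx} that the dual complex of a klt
singularity is contractible. Our interest is in weight two.

\begin{thm}\label{thm:weight2}
If $X$ is of klt type, the regulator
$$H^k_M(X,\Q(2))\to H^k_\cH(X,\Q(2))$$
is an isomorphism for $k\ge 6$ and is surjective for $k=5$.
\end{thm}

\begin{proof}
By propositions~\ref{prop:lef} and \ref{prop:twist}, the regulator in weight two
is an isomorphism for $M_\Sigma(X)$. Let $U=X-\Sigma$. The weights of $H^k(U)$
are at least $k$. So by (M2) and \eqref{eq:absvan}, both $H^k_M(U,\Q(2))$ and
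$H^k_\cH(U,\Q(2))$ vanish for $k\ge5$. Now compare the two long exact sequences
of the pair $(X,U)$.
\end{proof}

In particular, this proves parts (i) and (ii) of \cite[conjecture G]{bps} for
varieties of klt type when $j=2$ and $k\ge 6$.

\section{The top degree}

We also need to control one group of weight three. It lies in the highest
degree allowed by (M4), where the argument does not depend on the weight. For
$j=2<n$ and isolated singularities, the next proposition is due to Burke, Popa
and Shen \cite{bps}, who also use the minimal model program and \cite{hm}.

\begin{prop}\label{prop:top}
Let $X$ be of klt type and of dimension $n$, and let $Y\to X$ be a resolution.
Then
$$H^{n+j}_M(X,\Q(j))\to H^{n+j}_M(Y,\Q(j))$$
is an isomorphism for all $j$. In particular, $H^{n+j}_M(X,\Q(j))=0$ for $j<n$.
\end{prop}

\begin{proof}
We omit the coefficients $\Q(j)$ where possible. By (M3) and (M4), any proper
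birational morphism of $n$-dimensional varieties induces a surjection on
$H_M^{n+j}$. If both varieties are smooth, pushforward gives a left inverse. So
the choice of $Y$ does not matter. By proposition~\ref{prop:chain}, it is enough
to show that an elementary contraction $g:W\to Z$ induces an injection on
$H^{n+j}_M$. We argue by induction on $n$. Put $d=n-1$. By (M3) and (M4), the
sequence
$$H_M^{d+j}(W)\oplus H_M^{d+j}(T)\to H_M^{d+j}(S)\to
H_M^{n+j}(Z)\to H_M^{n+j}(W)$$
is exact, and we have to show that the first map is onto. If $\dim T=d$, then
$S\to T$ is birational, and we are done by the opening remark.

Suppose that $t=\dim T<d$, and let $\tilde S\to S$ be a resolution. By induction,
$$H_M^{d+j}(S,\Q(j))=CH^j(\tilde S,j-d).$$
This is zero for $j<d$. For $j\ge d$, it is generated by closed points of the
product of $\tilde S$ with a simplex, and hence by products of elements of
$CH_0(\tilde S)$ with elements of $H_M^{j-d}(\Spec\C,\Q(j-d))$. So it is enough
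to prove that
\begin{equation}\label{eq:zero}
H^{2d}_M(W,\Q(d))\to CH_0(\tilde S)
\end{equation}
is onto.

Let $\tau$ be a general point of $T$. Then $T$ is smooth at $\tau$, the map
$\tilde S\to T$ is smooth over $\tau$, and its fibre $\tilde S_\tau$ is
rationally connected. Choose a neighbourhood $Z'\subset Z$ of $\tau$ and a
morphism $Z'\to\A^t$ whose restriction to $T\cap Z'$ is \'etale at $\tau$ and
has $\tau$ as its only zero. Put $W'=g^{-1}Z'$, and let $V\subset W'$ be the
preimage of $0$. Pulling back the class of the origin gives an element
$$\alpha\in H^{2t}_{M,V}(W',\Q(t))$$
of cohomology with supports. Choose $e>0$ such that $eS$ is Cartier. Pulling back
the Thom class of $\OO(eS)$ by its canonical section gives
$\beta\in H^2_{M,S}(W,\Q(1))$. The product $\alpha\cup\beta$ is supported on
$V\cap S=g^{-1}(\tau)$, which is closed in $W$. So by excision it defines a
class on $W$. For an ample line bundle $A$ on $W$, put
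$$\gamma=\alpha\cup\beta\cup c_1(A)^{d-t-1}\in H^{2d}_M(W,\Q(d)).$$
The pullback of $\alpha$ to $\tilde S$ is the class of $\tilde S_\tau$. So the
image of $\gamma$ under \eqref{eq:zero} is the zero cycle
$$c_1(\OO(eS))\cdot c_1(A)^{d-t-1}\cdot[\tilde S_\tau].$$
Its degree on $\tilde S_\tau$ is negative, because $-S$ is $g$-ample. Since
$\tilde S_\tau$ is rationally connected, this cycle is a nonzero multiple of the
class of any point of $\tilde S_\tau$. Thus the image of \eqref{eq:zero} contains
all the points of a dense open subset of $\tilde S$, and these generate
$CH_0(\tilde S)$.
\end{proof}

\section{Hodge types of local cohomology}

We now bring in the hypothesis on the singularities. We use Saito's mixed Hodge
modules \cite{saito1, saito2}, represented by filtered right $D$-modules on a
smooth ambient variety with tangent sheaf $\Theta$. If $\cM$ is such a module,
$\Gr^F_q\DR(\cM)$ is a complex with the term
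\begin{equation}\label{eq:DR}
\Gr^F_{q-l}\cM\otimes\wedge^l\Theta
\end{equation}
in degree $-l\le 0$. The functor $\Gr^F_q\DR$ extends to the derived category
and commutes with proper direct images. The Grothendieck dual of
$\Gr^F_q\DR(\cM)$ is $\Gr^F_{-q}\DR(\DD\cM)$. If $\dim X=n$, then
$\Gr^F_{-p}\DR(\Q_X[n])=\DB^p_X[n-p]$, where $\DB^p_X$ is the $p$th Du Bois
complex \cite{saito3}.

The natural map to the intersection complex and its dual have a self dual
composite
$$\psi:\Q_X[n]\to IC_X\to \DD(\Q_X[n])(-n).$$
One says that $X$ satisfies {\em condition $D_m$} if $\Gr^F_{-p}\DR(\psi)$ is an
isomorphism for all $p\le m$. Up to shift, this is the duality map from $\DB^p_X$
to the dual of $\DB^{n-p}_X$. The condition was studied by Park and Popa
\cite{pp} and by Dirks, Olano and Raychaudhury \cite{dor}. A normal variety has
{\em pre-$m$-rational} singularities if and only if it satisfies $D_m$ and
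\begin{equation}\label{eq:preDB}
\cH^q(\DB^p_X)=0\qquad\text{for } q>0 \text{ and } p\le m.
\end{equation}
For $m=0$, this means that the singularities are rational. Varieties with
$m$-rational singularities are normal and pre-$m$-rational, and they satisfy
$\dim\Sigma\le n-2m-2$. We refer to \cite{bps} for these facts.

For projective varieties, bounds on the weights of $H^k(X)$ are deduced in
\cite{bps} from the symmetry theorem of \cite{pp}. We need a version for local
cohomology, and we do not want to assume that $X$ is projective.

\begin{prop}\label{prop:types}
If $X$ satisfies $D_m$, then every Hodge type $(a,b)$ occurring in
$W_{k-1}H^k_\Sigma(X)$ or in $W_{k-1}H^k(X)$ satisfies
$$a,b\ge m+1+\max(0,k-n).$$
\end{prop}

\begin{proof}
Let $C$ be the cone of $\psi$. By hypothesis, $\Gr^F_q\DR(C)=0$ for $q\ge -m$.
Since $\DD(C)(-n)\cong C[-1]$, the same is true for $q\le m-n$. If $q$ is the
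least integer such that $F_q\cH^i(C)\ne0$ for some $i$, then \eqref{eq:DR} shows
that the $F_q\cH^i(C)$ are the cohomology sheaves of $\Gr^F_q\DR(C)$. Therefore
$$F_{m-n}\cH^i(C)=0\qquad\text{for all } i.$$

Define $K$ by the triangle $K\to\Q_X[n]\to IC_X\to K[1]$. Then $L=\DD(K)(-n)$ is
the cone of $IC_X\to\DD(\Q_X[n])(-n)$. The cohomology modules of $\Q_X[n]$ lie in
degrees $\le 0$, and $\cH^0(\Q_X[n])\to IC_X$ is onto. It follows that
$\cH^i(L)=0$ for $i<0$, and that $\cH^i(L)=\cH^i(C)$ for $i\ge0$.

Let $\cM$ be one of the modules $\cH^i(L)$. Choose a projective compactification
$u:X\to\bar X$ whose boundary is the support of a Cartier divisor. Then $u_!\cM$
is a mixed Hodge module. After taking the graph of a local equation $t$ of the
boundary, its Hodge filtration is
$$F_q(u_!\cM)=\sum_{r\ge0}(V_{<0}\cap u_*F_{q-r}\cM)\,\partial_t^r,$$
where $V$ is the Kashiwara--Malgrange filtration \cite[2.8]{saito2}. So
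$F_{m-n}(u_!\cM)=0$. By \eqref{eq:DR}, the group
$$\Gr^F_qH_c^{-l}(X,\cM)=H^{-l}(\bar X,\Gr^F_q\DR(u_!\cM))$$
is zero unless $q\ge m-n+1+\max(0,l)$. Since $L$ lies in degrees $\ge0$, the same
bound holds for $H_c^{-l}(X,L)$. Now
$$H^l(X,K)\cong H_c^{-l}(X,L)^*(-n),$$
and $\Gr^F_q$ of $H_c^{-l}(X,L)$ corresponds to $\Gr_F^{n+q}$ on the left. So the
Hodge types of $H^l(X,K)$ satisfy $a\ge m+1+\max(0,l)$. By conjugation, so does
$b$.

As $K$ is supported on $\Sigma$, there is an exact sequence
$$H^{k-n}(X,K)\to H^k_\Sigma(X)\to H^{k-n}_\Sigma(X,IC_X).$$
The last group has weights $\ge k$, because $IC_X$ is pure of weight $n$. This
proves the statement for $H_\Sigma^k(X)$. Finally, $W_{k-1}H^k(X)$ is a quotient
of $W_{k-1}H^k_\Sigma(X)$, because $H^k(X-\Sigma)$ has weights $\ge k$.
\end{proof}

Part (iii) of \cite[conjecture G]{bps} predicts, for projective $X$, that the
conclusion of the next theorem holds without the conditions (1) or (2).

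\begin{thm}\label{thm:vanishing}
Suppose that $X$ has dimension $n$ and satisfies $D_m$. Let $k>2j$ and
$m\ge\min(j,\,n-k+j)$. Then $H^k_M(X,\Q(j))=0$ if either
\begin{enumerate}
\item $j\le1$, or
\item $X$ is of klt type, and $j=2$ or $k\ge n+j$.
\end{enumerate}
In particular, this holds for all $j$ when $X$ is of klt type and $n\le4$.
\end{thm}

\begin{proof}
If $X$ is of klt type and $k\ge n+j$, use (M4) and proposition~\ref{prop:top}. In
the other cases, propositions~\ref{prop:lef} and \ref{prop:twist} give
$$H^k_M(M_\Sigma(X),\Q(j))\cong H^k_\cH(M_\Sigma(X),\Q(j)).$$
The left side maps onto $H^k_M(X,\Q(j))$ by (M2), so it is enough to show that the
right side is zero. The hypothesis on $m$ gives
$$m+1+\max(0,k-n)\ge j+1,\qquad m+1+\max(0,k-1-n)\ge j.$$
By proposition~\ref{prop:types}, the weights of $W_{k-1}H^k_\Sigma(X)$ are at
least $2j+2$, and those of $W_{k-2}H^{k-1}_\Sigma(X)$ are at least $2j$. Since
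$k>2j$, we get
$$W_{2j}H^k_\Sigma(X)=W_{2j-1}H^{k-1}_\Sigma(X)=0,$$
and \eqref{eq:absvan} applies. For the last statement, note that $j\ge3$ and
$k>2j$ imply $k\ge j+4$.
\end{proof}

\section{Threefolds}

Bloch's conjecture asserts that on a smooth projective complex surface with
$p_g=0$, the Albanese map is injective on zero cycles of degree zero modulo
rational equivalence. A proof is given in \cite{oai}, and we use this result in
the present section. For isolated singularities, the next proposition was deduced
from Bloch's conjecture in \cite{bps}. The use of minimal weight complexes follows
Wildeshaus \cite{wildeshaus}.

\begin{prop}\label{prop:three}
If $X$ is a threefold with rational singularities, then $H^5_M(X,\Q(2))=0$.
\end{prop}

\begin{proof}
Let $\cC$ be the category of finite sums of the Chow motives $\Q(a)[2a]$ and
$h_1(A)(a)[2a]$, where $a\ge0$ and $A$ is a simple abelian variety. The
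endomorphism rings of these generators are division algebras. Their Hodge
realizations are simple, and nonisomorphic generators have nonisomorphic
realizations. The motive of a smooth projective curve lies in $\cC$. So does the
motive of a smooth projective surface with $p_g=0$, because Bloch's conjecture
forces its transcendental part to vanish \cite{kmp}.

Let $\pi:Y\to X$ be a resolution which is an isomorphism over $X-\Sigma$, such
that $E=\pi^{-1}\Sigma$ is a divisor with simple normal crossings. If a component
$E_a$ maps to a point, then $H^2(E_a,\OO)$ is a quotient of $R^2\pi_*\OO_Y=0$. If
it maps onto a curve, then near a general point of the curve
$R^1\pi_*\OO_{E_a}$ is a quotient of $R^1\pi_*\OO_Y=0$, so $E_a$ is birationally
ruled. In both cases, a smooth compactification of $E_a$ has $p_g=0$. By (M2) and
(M3), the cones of $M(Y-E)\to M(Y)$ and of $M(Y)\to M(X)$ lie in the thick
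subcategory generated by $\cC$. Hence so does $N=M_\Sigma(X)$.

By Bondarko \cite{bondarko}, there is then a bounded complex $P_\dt$ in $\cC$ such
that every cohomological functor $H$ has a spectral sequence
$$E_1^{cq}=H^q(P_c)\Rightarrow H^{c+q}(N).$$
The $E_2$ page depends only on the homotopy type of $P_\dt$. By splitting off
contractible summands, we can assume that no matrix entry of a differential is an
isomorphism between generators. The differentials then vanish on singular
cohomology, and purity gives
$$H^q(P_c)=\Gr^W_qH_\Sigma^{c+q}(X).$$
By proposition~\ref{prop:types} with $m=0$ and $n=3$, $W_{k-1}H^k_\Sigma(X)$ is
zero for $k\ne3$, and it has type $(1,1)$ for $k=3$. Therefore $P_c=0$ for
$c\ge2$, and $P_1$ is a sum of copies of $\Q(1)[2]$.

Now take motivic cohomology of weight two. The group $H_M^{5-c}(P_c,\Q(2))$
vanishes for $c\le0$ by (M2). For $c=1$, it is a sum of copies of
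$H^2_M(\Spec\C,\Q(1))=0$. So $H^5_M(N,\Q(2))=0$, and this group maps onto
$H^5_M(X,\Q(2))$.
\end{proof}

\section{Negative $K$-groups}

Let $KH$ denote Weibel's homotopy $K$-theory. It satisfies cdh descent
\cite{haesemeyer}, and with rational coefficients it splits into motivic
cohomology; see \cite{bps}. In view of (M4), this gives
\begin{equation}\label{eq:KH}
KH_{-i}(X)_\Q\cong\bigoplus_{j=0}^{n-i}H_M^{2j+i}(X,\Q(j)).
\end{equation}
Here is the precise form of the conjecture from the introduction.

\begin{con}[Burke, Popa, Shen {\cite[conjectures C and E]{bps}}]\label{con:bps}
Let $X$ be a normal variety of dimension $n\ge 2m+2$ with pre-$m$-rational
singularities.
\begin{enumerate}
\item $KH_{-i}(X)_\Q=0$ for $i\ge n-2m-1$.
\item If $i=n-2m-2>0$, then $KH_{-i}(X)_\Q\cong \Gr^W_{2m+2}H^n(X)$.
\end{enumerate}
The same statements hold for $K_{-i}(X)_\Q$, provided that $i\ge\dim\Sigma$.
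\end{con}

It is pointed out in \cite{bps} that the statements for $K$ follow from those for
$KH$, by Shen's results on $K$-regularity \cite{shen} and refinements of them. We
include a proof of the comparison in the range that we need.

\begin{lemma}\label{lemma:KKH}
If $X$ is normal of dimension $n$ with pre-$m$-rational singularities, then
$K_{-i}(X)\cong KH_{-i}(X)$ for $i\ge i_0=\max(\dim\Sigma,\,n-2m-2)$.
\end{lemma}

\begin{proof}
We first claim that \eqref{eq:preDB} implies
\begin{equation}\label{eq:supp}
\dim\Supp\cH^q(\DB^p_X)\le n-2m-3+p-q
\end{equation}
whenever $q>0$ and this sheaf is nonzero. In that case $p\ge m+1$, and
$p+q\le n$ by \cite[thm 7.29]{ps}. The case $(p,q)=(m+1,n-m-1)$ cannot occur, by
an argument from \cite{mopw}. Indeed, in the spectral sequence of analytic sheaves
$\cH^q(\DB^p_X)\Rightarrow\cH^{p+q}(\C_X)$, no nonzero differential can enter or
leave this position, and the abutment is zero there. It follows that
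$q-p\le n-2m-3$, which is \eqref{eq:supp} when the support is finite. Otherwise we
take a general hyperplane section $H$. It again satisfies \eqref{eq:preDB}, and
there is a triangle \cite{svv}
$$\DB^{p-1}_H(-H)\to\DB^p_X\otimes\OO_H\to\DB^p_H\to\DB^{p-1}_H(-H)[1].$$
The cohomology sheaves of the second term are $\cH^q(\DB^p_X)\otimes\OO_H$. So
\eqref{eq:supp} follows by induction on $n$.

Let $C^p$ be the cone of $\wedge^pL_{X/\C}\to\DB^p_X$, where $L_{X/\C}$ is the
cotangent complex. We next claim that
\begin{equation}\label{eq:Cp}
H^{p+i}(X,C^p)=0\qquad\text{for } p\ge 0,\ i\ge i_0.
\end{equation}
Rational singularities are Du Bois, so $C^0=0$. For $p\ge1$, the cohomology
sheaves of $C^p$ are supported on $\Sigma$. Those in degrees $q\le0$ do not
contribute to \eqref{eq:Cp}, because $p+i>\dim\Sigma$. Those in degrees $q>0$ do
not contribute, by \eqref{eq:supp}.

Let $F_K$ be the fibre of $K(X)\to KH(X)$. Let $F_{HH}$ and $F_{HC}$ be the fibres
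of the maps from the Hochschild and cyclic homology of $X$ over $\Q$ to their cdh
versions. By \cite[thm 1.6, thm 2.2]{chw},
$$\pi_tF_K\cong\pi_{t-1}F_{HC},\qquad
\pi_{-i-1}F_{HH}\cong\bigoplus_pH^{p+i}(X,C^p_\Q),$$
where $C^p_\Q$ is defined like $C^p$ using differentials over $\Q$. It has a
finite filtration with graded pieces $\Omega^r_{\C/\Q}\otimes C^{p-r}$, $r\ge0$.
So \eqref{eq:Cp} gives $\pi_tF_{HH}=0$ for $t<-i_0$. The groups $\pi_tF_{HC}$
vanish for $t\ll0$, so the exact sequence
$\pi_tF_{HH}\to\pi_tF_{HC}\to\pi_{t-2}F_{HC}$ shows that they vanish for
$t<-i_0$. Hence $\pi_tF_K=0$ for $t\le-i_0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
The following cases of conjecture~\ref{con:bps} hold, for both $KH$ and $K$.
\begin{enumerate}
\item[(a)] Part (1) for $m=1$, when $X$ is of klt type.
\item[(b)] Part (1) for $m=0$.
\item[(c)] Part (2) for $m=0$, when $X$ is of klt type or $n=3$.
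\end{enumerate}
In particular, the whole conjecture holds for varieties of klt type of dimension
at most four, and for all varieties of dimension at most three.
\end{thm}

\begin{proof}
By lemma~\ref{lemma:KKH}, it is enough to treat $KH$. Let $m\le1$ and
$i\ge n-2m-1\ge 1$. Consider a summand $H^k_M(X,\Q(j))$ of \eqref{eq:KH}. Then
$k=2j+i>2j$ and $j\le 2m+1$. Either $j\le m$, or else $n-k+j=n-i-j\le m$. So the
numerical hypothesis of theorem~\ref{thm:vanishing} is satisfied. If $m=0$, then
$j\le1$. If $m=1$, then either $j\le2$, or $j=3$ and $k=n+j$. So the summand
vanishes, which proves (a) and (b).

For (c), we have $n\ge3$ and
$$KH_{-n+2}(X)_\Q\cong
H^{n-2}_M(X,\Q(0))\oplus H^n_M(X,\Q(1))\oplus H^{n+2}_M(X,\Q(2)).$$
The first summand vanishes by theorem~\ref{thm:vanishing}, and the last by
proposition~\ref{prop:top} or \ref{prop:three}. The middle one is
$H^n_\cH(X,\Q(1))$ by proposition~\ref{prop:lef}. By
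proposition~\ref{prop:types}, $W_1H^{n-1}(X)=0$, and $W_2H^n(X)$ is pure of type
$(1,1)$. So \eqref{eq:abs} identifies the middle summand with $\Gr^W_2H^n(X)$.

Finally, $n\le 4$ forces $m\le1$ in part (1) and $m=0$ in part (2), while $n\le3$
forces $m=0$ in both.
\end{proof}

\begin{cor}\label{cor:lci}
If $X$ is a Gorenstein variety of dimension $n\ge4$ with $1$-rational
singularities, then $K_{-i}(X)$ is torsion for $i\ge n-3$.
\end{cor}

\begin{proof}
Rational Gorenstein singularities are canonical, and $\dim\Sigma\le n-4$.
\end{proof}

For isolated hypersurface singularities, this has a consequence for every $m$.

\begin{cor}
Part (1) of conjecture~\ref{con:bps} holds when $n=2m+3$ and $X$ has isolated
$m$-rational hypersurface singularities.
\end{cor}

\begin{proof}
We can assume that $m\ge1$, and we have to show that $K_{-i}(X)$ is torsion for
$i\ge2$. Coherent sheaves have no negative $K$-theory \cite{schlichting}. So by
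localization and \cite{orlov}, $K_{-i}(X)$ is the sum of the groups $K_{-i+1}$ of
the singularity categories of the complete local rings at the singular points.

Write a local equation as $f=h(x_1,\ldots,x_c)+x_{c+1}^2+\cdots+x_{2m+4}^2$, where
$h$ is a polynomial with no terms of degree less than $3$. The minimal exponent
$\tilde\alpha$ is additive for such sums, and $\tilde\alpha(h)\le c/3$ \cite{mp1}.
The singularity is $m$-rational exactly when $\tilde\alpha(f)>m+1$ \cite{mp2}.
Thus
$$m+1<\tilde\alpha(f)\le m+2-c/6,$$
and $c\le5$. Let $f'$ be obtained from $f$ by deleting the last $2m-2$ squares. By
Kn\"orrer periodicity \cite{knorrer}, this does not change the singularity
category. Since $\tilde\alpha(f')>2$, a neighbourhood of the origin in $f'=0$ is a
fivefold with a single singular point, which is $1$-rational. Now apply
corollary~\ref{cor:lci} to this fivefold.
\end{proof}

There is a companion conjecture \cite[conjecture B]{bps}, in which the hypothesis
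on the singularities is replaced by one on the weights. It is proved there for
$i\ge n-1$ and $X$ projective. We get two more degrees for varieties of klt type.

\begin{thm}
Let $i>0$, and suppose that $W_{b-i}H^b(X)=0$ for all $b\le 2n-i$. Then
$KH_{-i}(X)_\Q=0$ if $i\ge n-1$, or if $X$ is of klt type, $i\ge n-3$ and
$(n,i)\ne(4,1)$.
\end{thm}

\begin{proof}
By \eqref{eq:absvan}, $H_\cH^{2j+i}(X,\Q(j))=0$ for $j\le n-i$. So the summands of
\eqref{eq:KH} with $j\le1$ vanish by proposition~\ref{prop:lef}, and there are no
others when $i\ge n-1$. In the klt case, the summand with $j=2$ vanishes for
$i\ge2$ by theorem~\ref{thm:weight2}. The remaining possibilities are $j=3$ with
$i=n-3$, and $j=2$ with $(n,i)=(3,1)$. Both are covered by
proposition~\ref{prop:top}.
\end{proof}

We end by showing why the degree $k=5$ is exceptional in theorem~\ref{thm:weight2}.

\begin{ex}\label{ex:nodes}
Let $X$ be a projective fivefold whose singularities are ordinary double points.
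These are klt and $1$-rational. Blowing them up gives a resolution $Y$, whose
exceptional divisor $E$ is a disjoint union of four dimensional quadrics. Then
$$H^5_M(X,\Q(2))=\coker[CH^2(Y)\to CH^2(E)]$$
is a summand of $KH_{-1}(X)_\Q$, and it maps onto
$$\Gr^W_4H^5(X)=\coker[H^4(Y)\to H^4(E)].$$
The duals of these two spaces consist of the elements of $CH_2(E)$ which are,
respectively, numerically and homologically trivial on $Y$. So part (2) of
conjecture~\ref{con:bps} for $X$ would imply that the two equivalence relations
agree on these cycles. This is a special case of Grothendieck's standard
conjectures, and our method says nothing about it.
\end{ex}

\end{document}
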